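\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AM}{\mathbb{A}}
\newcommand{\EM}{\mathbb{E}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\OM}{\mathbb{O}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\PG}{\mathfrak{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
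\newcommand{\rs}{\mathrm{rs}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Springer correspondence and generic stalks]
{Modular Springer correspondence and decomposition matrices
via generic stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juteau proved that the decomposition matrix of a Weyl group sits inside
the decomposition matrix for equivariant perverse sheaves on the
nilpotent cone, the rows and columns being selected by the ordinary and
modular Springer correspondences. We give a short proof of this theorem,
including the construction of the correspondences, by working at the
generic point of the Lie algebra. It requires neither smallness nor
semi-smallness, and no action of the Weyl group on the Springer sheaf.
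What we need about the Fourier-Deligne transform is derived from the
cohomology of the affine line. We also recover the Springer basic sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Modular Springer correspondence}

Consider a connected reductive group $G$ in characteristic $p$, with Lie
algebra $\fg$, nilpotent cone $\NC$ and Weyl group $W$. Springer
\cite{Sp} attached to each irreducible representation of $W$ in
characteristic zero a nilpotent orbit together with a local system.
Hotta and Kashiwara \cite{HK} and Brylinski \cite{Br} expressed this by
a Fourier transform: a representation $E$ gives a local system on the
regular semisimple elements, and the transform $\TC(E)$ of its
intermediate extension is a simple perverse sheaf on $\NC$. Juteau
\cite{Jthesis,J} showed that this remains true with coefficients of
characteristic $\ell\neq p$. Given an $\ell$-modular system
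$(\KM,\OM,\FM)$, one thus has injections $\Psi_\KM$ and $\Psi_\FM$ from
the simple $W$-modules to the simple equivariant perverse sheaves on
$\NC$.

\subsection{Decomposition matrices}

Both representations and perverse sheaves can be reduced modulo $\ell$.
The main theorem of \cite{J} says that the resulting decomposition
numbers agree:
\begin{equation}\label{eq:main}
d^W_{E,F}=d^\NC_{\Psi_\KM(E),\Psi_\FM(F)}
\qquad(E\in\Irr\KM W,\ F\in\Irr\FM W).
\end{equation}
Our aim is to construct $\Psi_\KM$ and $\Psi_\FM$ and to prove
\eqref{eq:main}, under the hypotheses of \cite{J} and with fewer tools.

The functor $\TC$ is not exact and does not commute with modular
reduction. We therefore argue with a functor $\SC$ in the opposite
direction, which has both properties: the stalk of the inverse Fourier
transform at the generic point of $\fg$. Its values are Galois
representations, and it sends the Springer sheaf to the regular
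representation of $W$. The correspondence then follows from the
Jordan-H\"older theorem, and \eqref{eq:main} follows because $\SC$
takes an integral form to a lattice.

\subsection{Related work}

The proof in \cite{J} uses the smallness of Grothendieck's simultaneous
resolution to identify $\TC(\FM W)$ with the Springer sheaf. It then
finds $\TC(F)$ at the top of a direct summand, and compares the two
orders in which one can reduce and extend an integral local system. Both
steps rely on the study of intermediate extensions in \cite{Jdec}.
Underneath lies the perverse $t$-exactness of the Fourier-Deligne
transform over $\KM$, $\OM$ and $\FM$, obtained from the theorem that its
definitions with and without supports agree \cite{KL,La}.

A second approach \cite{AHJR} uses homomorphisms from the Springer
sheaf. One has to identify its endomorphism algebra, by Fourier
transform or by Borel-Moore homology \cite{Ri}. The exactness of this
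functor comes from hyperbolic localization \cite{AHR,AM}.

None of the results just listed is assumed here. We do not even need to
know that the Springer sheaf is perverse. The Fourier transform stays,
since it enters the definition of $\Psi_\FM$, but its $t$-exactness is
needed only over a field. We prove it by counting dimensions, one
variable at a time, without appeal to \cite{KL} or to Artin's vanishing
theorem.

Several ideas are borrowed. The transform of the Springer sheaf is
computed as in \cite{HK,Br}, and the inversion formula is proved as in
\cite{La}. Juteau already restricts the inverse transform to the regular
semisimple elements to prove injectivity and
\cite[Proposition 5.4]{J}, and our formula \eqref{eq:mult} is a generic
version of \cite[Proposition 2.3]{J}. That inversion reduces
$t$-exactness to a one-sided estimate is known (compare
\cite[Chapter III]{KW}), as is the behaviour of $H^2_c$ in one variable
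\cite[Chapter 8]{Ka}. We know no reference for the dimension count that
combines them.

\subsection{Outline}

Section \ref{sec:prelim} concerns generic stalks, and Section
\ref{sec:fourier} the Fourier-Deligne transform. The correspondence is
constructed in Section \ref{sec:springer}. In Section \ref{sec:dec} we
prove \eqref{eq:main} and then, as a complement, the theorem on basic
sets.

\section{Preliminaries}\label{sec:prelim}

Varieties are over $k=\overline{\FM}_p$. Objects defined over a finite
field are extended to $k$, and Tate twists are omitted. Let $\KM$ be a
finite extension of $\mathbb{Q}_\ell$, $\ell\neq p$, containing the
$p$-th roots of unity, with ring of integers $\OM$ and residue field
$\FM$. The letter $\EM$ stands for one of these three rings. Functors
are derived. We freely use proper base change, the projection formula,
and the fact that $f^*$, $f_!$ and $\otimes$ commute with
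$M\mapsto\KM M=\KM\otimes_\OM M$ and
$M\mapsto\FM M=\FM\otimes^L_\OM M$.

\subsection{Perverse sheaves}

For $\EM$ a field, we use the following generalities from
\cite[\S\S 4.0, 4.2.5, 4.2.6, 4.3.1]{BBD}.
\begin{enumerate}[(P1)]
\item The subcategory ${}^pD^{\leq0}$ consists of the complexes $M$ with
$\dim\supp\HC^{-n}M\leq n$ for all $n$, and ${}^pD^{\geq1}$ is its right
orthogonal. On an irreducible variety $X$, the stalk of a perverse sheaf
at the generic point lies in degree $-\dim X$.
\item Perverse sheaves have finite length. The simple ones are the
intermediate extensions of shifted irreducible local systems on smooth
irreducible locally closed subvarieties, which one is free to shrink.
\item Pull-back along a smooth surjection with connected fibres,
suitably shifted, is $t$-exact and preserves simple perverse sheaves.
\end{enumerate}

If a connected group $G$ acts on $X$, we call a complex $M$
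\emph{equivariant} when $\mathrm{act}^*M\simeq\mathrm{pr}^*M$ on
$G\times X$. For perverse sheaves this is the usual notion. Every
composition factor $L$ of ${}^pH^0M$ is then equivariant. Indeed, (P3)
gives $\mathrm{act}^*L\simeq\mathrm{pr}^*L'$ for some factor $L'$, and
restricting to $\{1\}\times X$ gives $L\simeq L'$.

An \emph{integral form} of a $\KM$-perverse sheaf $P$ is a complex
$M\in D^b_c(X,\OM)$ such that $\KM M\simeq P$ and $\FM M$ is perverse.
The intermediate extension of a shifted local system of free
$\OM$-modules is an example: the kernel of a uniformizer on it is a
subobject supported on the boundary, hence is zero.

\subsection{Generic stalks}

Let $X$ be smooth and irreducible of dimension $d$, with geometric
generic point $\bar\eta$, and let $\Gamma$ be the absolute Galois group
of $k(X)$. For $M\in D^b_c(X,\EM)$ we consider the representation of
$\Gamma$
\[
M_\gen=(\HC^{-d}M)_{\bar\eta}.
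\]

\begin{lemma}\label{lem:gen}
\begin{enumerate}[\rm(i)]
\item Over a field, $M_\gen\simeq({}^pH^0M)_\gen$, and $M\mapsto M_\gen$
is exact on perverse sheaves.
\item Over a field, if $L$ is a simple perverse sheaf with
$L_\gen\neq0$, then $L_\gen$ is irreducible and determines $L$.
\item If $M\in D^b_c(X,\OM)$ and $\FM M$ is perverse, then
$M_{\bar\eta}$ is a free module placed in degree $-d$. Hence $M_\gen$ is
a $\Gamma$-stable lattice in $(\KM M)_\gen$, with reduction
$(\FM M)_\gen$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the last assertion of (P1). In (ii), $L$ is the
intermediate extension of an irreducible local system on any small
enough dense open set $\Omega$, and $\Gamma$ surjects onto
$\pi_1(\Omega)$. For (iii), write the perfect complex $M_{\bar\eta}$ as
a sum of shifts of cyclic $\OM$-modules. Its reduction lies in degree
$-d$. A torsion summand would contribute to two degrees, so all summands
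are free and lie in degree $-d$.
\end{proof}

\section{Fourier-Deligne transform}\label{sec:fourier}

Choose a non-trivial character $\psi:\FM_p\to\OM^\times$. Let $\LC_\psi$
be the associated Artin-Schreier local system on $\AM^1$, with
coefficients in $\EM$, and write $\LC(f)=f^*\LC_\psi$ for a regular
function $f$. Then $\LC(0)$ is constant and
$\LC(f+g)\simeq\LC(f)\otimes\LC(g)$. Moreover
\begin{equation}\label{eq:AS}
H^*_c(\AM^1,\LC_\psi)=0.
\end{equation}
Indeed, since $p$ is invertible in $\EM$, the direct image of $\EM$
under the Artin-Schreier covering $\AM^1\to\AM^1$ has
$\EM\oplus\LC_\psi$ as a summand, and $\EM$ accounts for all of its
cohomology.

\begin{lemma}\label{lem:orth}
Let $a:Y\to X$ be a vector bundle of rank $n$, and $f$ a function on $Y$
which is linear on the fibres. Let $i:Z\hookrightarrow X$ be the closed
set of points $x$ such that $f$ vanishes on $a^{-1}(x)$. Then
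$a_!\LC(f)\simeq i_*\EM_Z[-2n]$.
\end{lemma}

\begin{proof}
Over a point outside $Z$, the function $f$ is a coordinate on the fibre,
so the stalk vanishes by \eqref{eq:AS} and the K\"unneth formula. Over
$Z$, the sheaf $\LC(f)$ is constant.
\end{proof}

Let $V$ be a vector space of dimension $d$ with a non-degenerate
symmetric bilinear form. Using the projections
$p_1,p_2:V\times V\to V$, we set
\[
\FC M=p_{2!}\bigl(p_1^*M\otimes\LC(\langle x,\xi\rangle)\bigr)[d],
\qquad
\FC' M=p_{2!}\bigl(p_1^*M\otimes\LC(-\langle x,\xi\rangle)\bigr)[d].
\]
These functors commute with $\KM(-)$ and $\FM(-)$.

\begin{proposition}\label{prop:fourier}
The functors $\FC$ and $\FC'$ are mutually inverse equivalences of
$D^b_c(V,\EM)$. If $\EM$ is a field, they are $t$-exact for the perverse
$t$-structure.
\end{proposition}

\begin{proof}
By base change and the projection formula, the kernel of $\FC'\FC$ is
the direct image with compact support of
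$\LC(\langle x-y,\xi\rangle)[2d]$ under $(x,\xi,y)\mapsto(x,y)$. By
Lemma \ref{lem:orth}, this is the constant sheaf on the diagonal. So
$\FC'\FC\simeq\mathrm{id}$, and likewise $\FC\FC'\simeq\mathrm{id}$.

Let $\EM$ be a field. It is enough to show that $\FC$ maps
${}^pD^{\leq0}$ into itself. The same then holds for $\FC'$ (replace
$\psi$ by $\psi^{-1}$), so both equivalences map ${}^pD^{\leq0}$
\emph{onto} itself, and therefore preserve its right orthogonal.

In dual bases we have $\langle x,\xi\rangle=\sum x_i\xi_i$. Thus $\FC$
is a composite of $d$ transforms in a single variable, and it suffices
to treat one of them. It is a functor $\Phi$ on complexes on
$X\times\AM^1$, where $X=\AM^{d-1}$, whose stalks are
\[
(\Phi M)_{(s,\xi)}
=R\Gamma_c\bigl(\AM^1,M_s\otimes\LC(\xi t)\bigr)[1],
\qquad M_s=M|_{\{s\}\times\AM^1},
\]
with $t$ the coordinate on $\AM^1$. By (P1) and truncation, we may take
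$M=\GC[n]$, where $\GC$ is a constructible sheaf supported on a closed
set $Z$ of dimension at most $n$. The support of $\HC^{i-n-1}\Phi M$ is
the constructible set
\[
\Sigma_i=\bigl\{(s,\xi)\mid
H^i_c(\AM^1,\GC_s\otimes\LC(\xi t))\neq0\bigr\},
\]
which is empty unless $0\leq i\leq2$. We must check that
$\dim\Sigma_i\leq n+1-i$.

Let $X_0$ be the image of $Z$ in $X$, and $X_1$ the set of $s$ such that
$\{s\}\times\AM^1\subset Z$. Then $\dim X_0\leq n$ and
$\dim X_1\leq n-1$. Clearly $\Sigma_0\subset X_0\times\AM^1$. For
$s\notin X_1$ the sheaf $\GC_s$ has finite support, so $\Sigma_1$ and
$\Sigma_2$ lie in $X_1\times\AM^1$. This settles $i=0$ and $i=1$.

Finally, $H^2_c$ of a sheaf on $\AM^1$ is the space of Galois
coinvariants of its generic stalk. So if a closed point $(s,\xi)$ lies
in $\Sigma_2$, the character defined by $\LC(-\xi t)$ is a quotient of
the generic stalk of $\GC_s$. These characters are pairwise distinct,
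since $\LC(ct)$ is non-constant for $c\neq0$ by \eqref{eq:AS}. Hence
only finitely many $\xi$ occur for a given $s$, and
$\dim\Sigma_2\leq\dim X_1\leq n-1$.
\end{proof}

\section{Springer correspondence}\label{sec:springer}

\subsection{The geometric context}

Let $G$ be connected reductive, and $B=TU$ a Borel subgroup with maximal
torus $T$ and unipotent radical $U$. The Lie algebras are
$\fg,\fb,\ft,\fu$, and we put $\BC=G/B$, $d=\dim\fg$ and $\nu=\dim\fu$.
We suppose that $\fg$ carries a non-degenerate invariant symmetric
bilinear form, and that no root has zero differential. Both conditions
hold in the setting of \cite[\S4]{J}; the second can fail only for $p=2$
and a component of type $C_m$, $m\geq1$, a case excluded there.
Comparing $T$-weights and dimensions shows that $\fu^\perp=\fb$.

Consider the vector bundles over $\BC$
\[
\tilde\NC=\{(x,gB)\mid x\in\Ad(g)\fu\},\qquad
\tilde\fg=\{(\xi,gB)\mid \xi\in\Ad(g)\fb\},
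\]
and their projections $\pi_\NC$ and $\pi$ to $\fg$. We use the classical
fact that, over the dense open set $j:\fg_\rs\hookrightarrow\fg$ of
regular semisimple elements, $\pi$ is a connected \'etale Galois
covering with group $W$ \cite[\S13]{Ja}. Thus $W$ is a quotient of the
absolute Galois group $\Gamma$ of $k(\fg)$, and we view $W$-modules as
$\Gamma$-modules. For an $\EM W$-module $E$, let $\underline E$ be the
corresponding local system on $\fg_\rs$, placed in degree $-d$.

For $\EM$ a field, $\PG_\EM$ denotes the set of pairs $(\OC,\rho)$,
where $\OC$ is a nilpotent orbit and $\rho$ is a simple module over
$\EM$ for the component group $A_G(\OC)$ of a stabilizer. The simple
equivariant perverse sheaves on $\NC$ are the $\IC(\OC,\rho)$ for
$(\OC,\rho)\in\PG_\EM$. We extend them by zero to $\fg$.

\subsection{Springer correspondence for $\EM W$}

Take $V=\fg$ in Section \ref{sec:fourier}, and set
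\[
\TC(E)=\FC j_{!*}\underline E,\qquad \SC(M)=(\FC'M)_\gen .
\]
By Proposition \ref{prop:fourier}, we have $\SC(\TC(E))\simeq E$, and
the assertions of Lemma \ref{lem:gen} about $M_\gen$ hold for $\SC(M)$.
We shall refer to the lemma in this form. Let
$\KC_\NC=\pi_{\NC!}\EM[2\nu]$ be the Springer sheaf. It is an
equivariant complex supported on $\NC$.

\begin{lemma}\label{lem:regular}
The $\Gamma$-module $\SC(\KC_\NC)$ is the regular representation
$\EM W$.
\end{lemma}

\begin{proof}
By base change and the projection formula, $\FC'\KC_\NC$ is the direct
image with compact support of $\LC(-\langle x,\xi\rangle)[2\nu+d]$ under
\[
\tilde\NC\times\fg\longrightarrow\BC\times\fg\longrightarrow\fg,
\qquad (x,gB,\xi)\longmapsto(gB,\xi)\longmapsto\xi .
\]
Apply Lemma \ref{lem:orth} to the first map. Since $\fu^\perp=\fb$, the
set $Z$ is $\tilde\fg$. Therefore $\FC'\KC_\NC\simeq\pi_!\EM[d]$, and
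$\SC(\KC_\NC)$ is the permutation module on the generic fibre of $\pi$.
\end{proof}

The next statement contains \cite[Theorem 4.7]{J}.

\begin{theorem}\label{th:springer}
Let $\EM$ be $\KM$ or $\FM$. For $E\in\Irr\EM W$, the perverse sheaf
$\TC(E)$ is simple, equivariant and supported on $\NC$. The formula
$\TC(E)\simeq\IC(\Psi_\EM(E))$ defines an injection
$\Psi_\EM:\Irr\EM W\to\PG_\EM$. Moreover, for every $\EM$-perverse sheaf
$P$ on $\fg$,
\begin{equation}\label{eq:mult}
[P:\TC(E)]=[\SC(P):E].
\end{equation}
\end{theorem}

\begin{proof}
By (P2) and Proposition \ref{prop:fourier}, $\TC(E)$ is simple. By Lemma
\ref{lem:gen}(ii), the functor $\SC$ sends every other simple perverse
sheaf to zero or to an irreducible representation different from $E$.
Since $\SC$ is exact, this gives \eqref{eq:mult}.

Now take $P={}^pH^0\KC_\NC$. Lemmas \ref{lem:gen}(i) and
\ref{lem:regular} give $[P:\TC(E)]=[\EM W:E]>0$. Being a composition
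factor of $P$, the sheaf $\TC(E)$ is equivariant and supported on $\NC$.
Injectivity follows from $\SC(\TC(E))\simeq E$.
\end{proof}

\section{Decomposition matrices and basic sets}\label{sec:dec}

The decomposition numbers of $W$ are $d^W_{E,F}=[\FM E_\OM:F]$, where
$E_\OM$ is any $W$-stable lattice in $E$. Those of $\NC$ are defined in
\cite{Jdec} by
\[
d^\NC_{(\OC,\rho),(\OC',\sigma)}
=[\FM\IC(\OC,\rho_\OM):\IC(\OC',\sigma)]
\]
for $(\OC,\rho)\in\PG_\KM$ and $(\OC',\sigma)\in\PG_\FM$, where
$\rho_\OM$ is a stable lattice in $\rho$.

\subsection{Comparison of decomposition numbers}

We come to the main theorem, \cite[Theorem 5.2]{J}.

\begin{theorem}\label{th:d}
Let $E\in\Irr\KM W$ and $F\in\Irr\FM W$. For every integral form $M$ of
$\TC(E)$ we have $[\FM M:\TC(F)]=d^W_{E,F}$. In particular,
\[
d^W_{E,F}=d^\NC_{\Psi_\KM(E),\Psi_\FM(F)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gen}(iii), $\SC(M)$ is a $\Gamma$-stable lattice in
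$\SC(\KM M)\simeq E$, that is, a $W$-stable lattice, and its reduction
is $\SC(\FM M)$. Hence, by \eqref{eq:mult},
\[
[\FM M:\TC(F)]=[\SC(\FM M):F]=[\FM\SC(M):F]=d^W_{E,F}.
\]
For the last assertion, take $M=\IC(\OC,\rho_\OM)$ with
$(\OC,\rho)=\Psi_\KM(E)$.
\end{proof}

\begin{remark}
The theorem applies to $M=\TC(E_\OM)$, the integral form used in
\cite{J}. It is also stated there that this $M$ is supported on $\NC$.
To see this, apply Lemma \ref{lem:gen}(iii) to a small open subset of
any irreducible component of the support of $M$. The generic stalk is
non-zero and free, so that component lies in the support of $\KM M$.

Similarly, the comparison of $e$ maps \cite[Theorem 5.1]{J} follows from
Theorem \ref{th:springer}, because $\TC$ is additive and $\KM W$ is
semisimple.
\end{remark}

\subsection{Springer basic sets}

To treat the rows of the matrix $d^\NC$ outside the image of $\Psi_\KM$,
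we need to know that $\SC$ produces only representations of $W$. This is
implicit in the proof of \cite[Proposition 5.4]{J}. The argument below
is an instance of the commutation of the Fourier transform with
parabolic restriction; compare \cite{Mi}.

\begin{proposition}\label{prop:monodromy}
Let $\EM$ be a field, and $M$ an equivariant perverse sheaf on $\NC$.
Then $\Gamma$ acts on $\SC(M)$ through $W$.
\end{proposition}

\begin{proof}
Since the bilinear form is invariant, $P=\FC'M$ is equivariant. Let
$\ft_\rs=\ft\cap\fg_\rs$, let $\fb_\rs=\ft_\rs+\fu$, and let
$q:\fb_\rs\to\ft_\rs$ be the projection. The map $(u,t)\mapsto\Ad(u)t$
is an isomorphism $U\times\ft_\rs\to\fb_\rs$ over $\ft_\rs$
\cite[\S13]{Ja}. Hence $P|_{\fb_\rs}\simeq q^*(P|_{\ft_\rs})$, and
\[
q_!(P|_{\fb_\rs})\simeq P|_{\ft_\rs}[-2\nu].
\]
The left-hand side is also the direct image with compact support of
\[
\mathrm{pr}_\NC^*M\otimes\LC(-\langle x,t\rangle)
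\otimes\LC(-\langle x,y\rangle)[d]
\]
under the projection $\ft_\rs\times\fu\times\NC\to\ft_\rs$,
$(t,y,x)\mapsto t$. Integrate first in $y$. By Lemma \ref{lem:orth},
this restricts $x$ to $\fu^\perp\cap\NC=\fb\cap\NC=\fu$, where
$\langle x,t\rangle=0$. Thus $P|_{\ft_\rs}$ is the constant complex with
value $R\Gamma_c(\fu,M)[d]$.

Let $U^-$ be the unipotent radical of the opposite Borel subgroup. The
part of $\tilde\fg$ over the big cell of $\BC$ is isomorphic to
$U^-\times U\times\ft_\rs$, with $\pi(v,u,t)=\Ad(vu)t$. By equivariance,
$\pi^*P$ is constant on this dense open set. So the absolute Galois
group of $k(\tilde\fg)$, which is the kernel of $\Gamma\to W$, acts
trivially on $P_\gen$.
\end{proof}

\begin{corollary}\label{cor:rows}
If $(\OC,\rho)\in\PG_\KM$ is not in the image of $\Psi_\KM$, then
$d^\NC_{(\OC,\rho),\Psi_\FM(F)}=0$ for all $F\in\Irr\FM W$.
\end{corollary}

\begin{proof}
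Put $M=\IC(\OC,\rho_\OM)$. If $\SC(\KM M)$ were non-zero, Proposition
\ref{prop:monodromy} and Lemma \ref{lem:gen}(ii) would make it a simple
$\KM W$-module $E$ with $\KM M\simeq\TC(E)$. So it is zero. Then
$\SC(\FM M)=0$ by Lemma \ref{lem:gen}(iii), and we apply
\eqref{eq:mult}.
\end{proof}

Basic sets are now deduced as in \cite[Theorem 5.3]{J}; we follow the
formulation of \cite{JLS}. Suppose given, for each nilpotent orbit
$\OC$, a partial order on $\Irr\KM A_G(\OC)$ and an injection
$\beta_\OC:\Irr\FM A_G(\OC)\to\Irr\KM A_G(\OC)$ such that
\[
d^{A_G(\OC)}_{\beta_\OC(\sigma),\sigma}=1,
\qquad
d^{A_G(\OC)}_{\rho,\sigma}\neq0\ \Longrightarrow\
\rho\leq\beta_\OC(\sigma).
\]
In \cite{J} these groups are products of symmetric groups, and one takes
the dominance order and the $\ell$-regular partitions. If
$\Psi_\KM(E)=(\OC,\rho)$ and $\Psi_\KM(E')=(\OC',\rho')$, write
$E\leq E'$ when $\OC'\subset\overline\OC\setminus\OC$, or when
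$\OC=\OC'$ and $\rho\leq\rho'$.

\begin{theorem}
There is an injection $\beta:\Irr\FM W\to\Irr\KM W$ such that
$\Psi_\KM(\beta(F))=(\OC,\beta_\OC(\sigma))$ whenever
$\Psi_\FM(F)=(\OC,\sigma)$. It satisfies
\[
d^W_{\beta(F),F}=1,
\qquad
d^W_{E,F}\neq0\ \Longrightarrow\ E\leq\beta(F).
\]
\end{theorem}

\begin{proof}
The perverse sheaf $\FM\IC(\OC,\rho_\OM)$ is supported on
$\overline\OC$, and on the open subset $\OC$ it is the shifted local
system $\FM\rho_\OM$. So $d^\NC_{(\OC,\rho),(\OC',\sigma)}$ vanishes
unless $\OC'\subset\overline\OC$, and it equals
$d^{A_G(\OC)}_{\rho,\sigma}$ if $\OC'=\OC$.

Let $\Psi_\FM(F)=(\OC,\sigma)$. Then
$d^\NC_{(\OC,\beta_\OC(\sigma)),\Psi_\FM(F)}=1$, so
$(\OC,\beta_\OC(\sigma))$ lies in the image of $\Psi_\KM$ by Corollary
\ref{cor:rows}. This defines $\beta$, which is injective because
$\Psi_\FM$ and the $\beta_\OC$ are. The two properties now follow from
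Theorem \ref{th:d}, the previous paragraph and the hypotheses on the
$\beta_\OC$.
\end{proof}

\end{document}
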